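\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{rem}[lem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\m}{\mathfrak m}
\newcommand{\h}{\mathfrak h}
\newcommand{\g}{\mathfrak g}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ce}{c_{\mathrm{eff}}}

\begin{document}

\title[An exclusion principle for classically free vertex algebras]{Arc algebras, the dilogarithm and an exclusion principle for classically free vertex algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The character of a classically free vertex operator algebra dominates a Nahm sum that depends only on its strong generators. We deduce two obstructions that require no knowledge of the relations. In the strongly rational case, every generator has Cartan weight of squared length at most two. In general, the number of generators is bounded in terms of the effective central charge. It follows that a lattice vertex operator algebra can be classically free only if the lattice is a root lattice, and that a classically free simple current extension of integrable affine and lattice vertex algebras is generated in weight one. We also exclude infinite families of rational subregular $W$-algebras and of lattice orbifolds.
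\end{abstract}

\maketitle

\section{Introduction}

Zhu's Poisson algebra $R_V$ of a vertex algebra $V$ records the relations among strong generators that involve no derivatives. These relations and their derivatives define the arc algebra $J_\infty(R_V)$, which has a canonical surjection
\[
\psi:J_\infty(R_V)\longrightarrow \gr V
\]
onto the graded algebra of Li's filtration \cite{Li,Ar}. One calls $V$ \emph{classically free} if $\psi$ is bijective \cite{EH}.

This property has mostly been studied one family at a time. It holds for $L_k(\mathfrak{sp}_{2n})$ at positive integer levels \cite{LS}, for $L_1(\mathfrak{sl}_n)$ \cite{Ka}, and for the level one principal subspaces of types $A$ and $B_2$ \cite{LM} and of type $D$ \cite{Mi}. It fails for the Virasoro minimal models outside the $(2,q)$ series \cite{EH} and for the $N=2$ algebra at central charge one \cite{HLi}. The closest general result is due to Song and Zeng \cite{SZ}. They show that classical freeness identifies $R_V$ with the associated graded of Zhu's algebra. This excludes the nontrivial holomorphic vertex operator algebras, in particular those of unimodular lattices.

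We give obstructions of a different kind, which use neither a presentation of $R_V$ nor the representation theory of $V$. Throughout, $V=\bigoplus_{n\in\N}V_n$ is a vertex operator algebra with $V_0=\C\mathbf 1$. Let $\m$ be the ideal of positive weight elements in $R_V$. A \emph{generator} of $V$ will mean a nonzero homogeneous element of $\m/\m^2$. When $V$ contains a lattice vertex operator algebra $V_L$, homogeneity refers also to the \emph{charge}, that is, the weight for $\C\otimes L\subset V_1$. All lattices are even and positive definite.

\begin{thm}\label{main}
Let $V$ be classically free, and let $V_L\subset V$ be a graded vertex subalgebra, where $L=0$ is allowed. Let $x_1,\dots,x_d$ be linearly independent generators, of weights $\Delta_i$ and charges $\alpha_i$.
\begin{itemize}
\item[(a)] Coefficientwise,
\begin{equation}\label{nahm}
\ch V\ \geq\ \sum_{\mathbf m\in\N^d}
\frac{q^{\sum_{i\le j}m_im_j+\sum_i(\Delta_i-1)m_i}\,e^{\sum_i m_i\alpha_i}}
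{(q)_{m_1}\cdots(q)_{m_d}} .
\end{equation}
\item[(b)] $(\alpha_i,\alpha_i)\le 2$ for every $i$.
\item[(c)] Let $y\in(0,1)$ solve $y=(1-y)^{d+1}$, and let
$\mathcal L(y)=\operatorname{Li}_2(y)+\frac12\log y\log(1-y)$ be Rogers' dilogarithm. Then
\[
\ce(V)\ \ge\ \frac{6d}{\pi^2}\,\mathcal L(y).
\]
\item[(d)] Suppose that $L$ has rank one and that the part of $\m/\m^2$ of positive charge is one-dimensional. Then that part has weight one.
\end{itemize}
\end{thm}

Here $\ce(V)=\frac6{\pi^2}\limsup_{\varepsilon\to0^+}\varepsilon\log\sum_n\dim(V_n)e^{-n\varepsilon}$. By a theorem of Mason \cite{Ma}, part (b) applies to a full Cartan subalgebra of $V_1$ whenever $V$ is strongly rational.

\begin{ex}
The bound in (b) is attained by $L_1(\mathfrak{sl}_n)$. For $d=1$ the bound in (c) is $2/5$. It is attained by the $(2,5)$ Virasoro minimal model, for which \eqref{nahm} is an equality.
\end{ex}

Our principal application concerns lattice theories and extensions of affine vertex algebras.

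\begin{thm}\label{class}
\begin{itemize}
\item[(a)] If $V_L$ is classically free, then $L$ is generated by its vectors of squared length two.
\item[(b)] Let $V$ be a conformal extension of
\[
U=V_K\otimes L_{k_1}(\g_1)\otimes\cdots\otimes L_{k_s}(\g_s),
\]
where the $\g_i$ are simple and the $k_i$ are positive integers. Assume either that the extension is by simple currents, or that $k_i\le2$ for simply-laced $\g_i$ and $k_i=1$ for the other $\g_i$. If $V$ is classically free, then it is strongly generated by $V_1$.
\end{itemize}
\end{thm}

Part (a) reduces the question for all lattices to level one affine vertex algebras of types $A$, $D$ and $E$. Our conditions are only necessary. They do not decide whether $L_k(\mathfrak{so}_n)$ is classically free, nor the conjecture of \cite{LM} that classical freeness passes from $L_k(\g)$ to its principal subspace.

Section 2 fixes notation and proves a lower bound for weight in terms of charge. Section 3 treats the two arc algebras that we use for comparison. Theorem \ref{main} is proved in Section 4 and Theorem \ref{class} in Section 5. Sections 6 and 7 apply parts (d) and (c) of Theorem \ref{main} to subregular $W$-algebras and to the orbifolds $V_L^+$.

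\section{Preliminaries}

\subsection{Arc algebras}
Let $S=\C[x_1,\dots,x_d]/I$ be graded by positive weights and by charges. Put $x_i(t)=\sum_{j\ge0}x_{i,j}t^j$. The arc algebra $J_\infty(S)$ is the quotient of $\C[x_{i,j}]$ by all coefficients of the series $f(x_1(t),\dots,x_d(t))$ with $f\in I$. The variable $x_{i,j}$ has the charge of $x_i$, and its weight exceeds that of $x_i$ by $j$. The same definition applies with infinitely many generators. The functor $J_\infty$ takes graded surjections to graded surjections. We write $HS$ for the Hilbert series, with $q$ recording weight and $e^\mu$ recording charge.

\subsection{Generators}
Recall that $R_V=V/C_2(V)$, where $C_2(V)$ is spanned by the vectors $u_{(-2)}v$, and that the product is induced by $u_{(-1)}v$. Thus $\m/\m^2$ is the quotient of $\bigoplus_{n>0}V_n$ by $C_2(V)$ and by the vectors $u_{(-1)}v$ with $u,v$ of positive weight. A homogeneous basis of $\m/\m^2$ lifts to a minimal set of strong generators of $V$ \cite{Li}.

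Zero modes of weight one vectors are derivations of all products of $V$. They therefore act on $R_V$, $\m/\m^2$ and $\gr V$, and $\psi$ preserves weight and charge. Li's filtration is finite in each weight, so $V$ and $\gr V$ have the same character.

\begin{lem}\label{quot}
If $V$ is classically free and $R_V\to S$ is a surjection of graded commutative algebras, then $\ch V\ge HS(J_\infty(S))$ coefficientwise.
\end{lem}

\begin{proof}
There is a graded surjection $\gr V\cong J_\infty(R_V)\to J_\infty(S)$.
\end{proof}

The map $R_V\to S$ need not respect the Poisson bracket. This is why useful quotients exist even when $V$ is simple.

\subsection{Lattice subalgebras}
We call $V$ \emph{strongly rational} if it is simple, self-dual, rational and $C_2$-cofinite. We use two known results.

\begin{itemize}
\item (Dong--Li--Mason \cite{DLM}.) Every weak $V_L$-module is a direct sum of modules $V_{L+\gamma}$ with $\gamma\in L^*$. More generally, every weak module over an algebra $U$ as in Theorem \ref{class} is a direct sum of irreducible ordinary modules.
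\item (Mason \cite{Ma}.) If $V$ is strongly rational and $\h$ is a Cartan subalgebra of $V_1$, then there is a lattice $L$ spanning $\h$ such that $V_L$ is a graded vertex subalgebra of $V$.
\end{itemize}

The form on $\h=\C\otimes L$ is given by $h_{(1)}h'=(h,h')\mathbf 1$, and we use it to identify $\h$ with $\h^*$.

\begin{lem}\label{energy}
Let $V_L\subset V$ be a graded vertex subalgebra. There is a constant $C$ such that every nonzero vector of $V$ of weight $w$ and charge $\mu$ satisfies
\[
w\ge\tfrac12(\mu,\mu)-C .
\]
Moreover $\mu\in L^*$.
\end{lem}

\begin{proof}
Let $L_0'$ be the zero mode of the Virasoro field of $V_L$. It is semisimple on $V$ and commutes with $L_0$. The operator $D=L_0-L_0'$ commutes with all modes of $V_L$, because $L_0$ and $L_0'$ have the same commutators with them. Hence each eigenspace of $D$ is a direct sum of modules $V_{L+\gamma}$.

Consider a summand $V_{L+\gamma}$ on which $D=\delta$. Choose $\gamma$ of minimal length in its coset. The vector $e^\gamma$ has nonnegative weight in $V$, so $\delta\ge-\frac12(\gamma,\gamma)$. A vector of charge $\mu$ in this summand has weight at least $\delta+\frac12(\mu,\mu)$. Since $L^*/L$ is finite, we may take for $C$ the largest of the numbers $\frac12(\gamma,\gamma)$.
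\end{proof}

\section{Two arc algebras}

Both computations in this section are known; see \cite{FS,BMS,HLi}. We include short proofs, based on the functional model of Feigin and Stoyanovsky \cite{FS}.

Fix $\mathbf m\in\N^d$ and consider the part of $\C[x_{i,j}]$ of degree $m_i$ in the variables $x_{i,\bullet}$. To an element $\varphi$ of its graded dual attach the polynomial
\[
F_\varphi=\varphi\Big(\prod_{i=1}^d\prod_{a=1}^{m_i}x_i(t_{i,a})\Big).
\]
This identifies the graded dual with the polynomials that are symmetric in each group $t_{i,1},\dots,t_{i,m_i}$. A polynomial of degree $p$ corresponds to weight $p+\sum_i\Delta_im_i$.

\subsection{Square-zero algebras}

\begin{prop}\label{sqzero}
Let $S=\C[x_1,\dots,x_d]/(x_1,\dots,x_d)^2$, where $x_i$ has weight $\Delta_i$ and charge $\alpha_i$. Then $HS(J_\infty(S))$ is the right-hand side of \eqref{nahm}.
\end{prop}

\begin{proof}
The functional $\varphi$ annihilates the defining ideal exactly when $F_\varphi$ vanishes whenever two of its variables coincide. A polynomial that is symmetric in $t,t'$ and vanishes at $t=t'$ is divisible by $(t-t')^2$. So the admissible polynomials are the products of
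\[
\prod_i\prod_{a<b}(t_{i,a}-t_{i,b})^2\ \prod_{i<j}\prod_{a,b}(t_{i,a}-t_{j,b})
\]
with arbitrary polynomials symmetric in each group. The displayed factor has degree $\sum_{i\le j}m_im_j-\sum_im_i$, and the symmetric factors contribute $1/\prod_i(q)_{m_i}$.
\end{proof}

\subsection{Fat points}

\begin{prop}\label{fat}
Let $x$ have weight $\Delta$, and let $N\ge1$. Write $n=jN+r$ with $0\le r<N$. The part of $J_\infty(\C[x]/(x^{N+1}))$ of polynomial degree $n$ has lowest weight
\[
g_N(n)=\Delta n+Nj(j-1)+2jr .
\]
The function $g_N$ is increasing, and $g_N(n)=n^2/N+(\Delta-1)n+O(1)$ as $n\to\infty$.
\end{prop}

\begin{proof}
Write $x(t)=\sum_p x_pt^p$. Each coefficient of $x(t)^{N+1}$ contains exactly one monomial whose indices differ pairwise by at most one. Its other monomials have a larger sum of squares of indices. Repeated substitution, which terminates in each weight, shows that the degree $n$ part is spanned by the monomials $x_{p_1}\cdots x_{p_n}$ with $p_1\le\dots\le p_n$ and $p_{a+N}\ge p_a+2$. For these,
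\[
\sum_a p_a\ \ge\ \sum_{a=1}^n2\Big\lfloor\frac{a-1}N\Big\rfloor=Nj(j-1)+2jr .
\]

Conversely, divide $n$ variables into $r$ groups of size $j+1$ and $N-r$ groups of size $j$. Symmetrize the product of the squared Vandermonde determinants of the groups. The result is positive at distinct real points, and it has degree $Nj(j-1)+2jr$. It vanishes when $N+1$ variables coincide, because in each term two of them lie in the same group. It therefore defines a nonzero functional of weight $g_N(n)$ on the arc algebra.

Monotonicity is clear from the sum above, and
$Nj(j-1)+2jr=(n^2-r^2)/N-n+r$ gives the last assertion.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{The Nahm sum}
Complete $x_1,\dots,x_d$ to a homogeneous basis of $\m/\m^2$. Dividing $R_V$ by $\m^2$ and by the added basis vectors gives the algebra $S$ of Proposition \ref{sqzero}. Part (a) now follows from Lemma \ref{quot}.

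\subsection{The bound on charges}
Take the terms of \eqref{nahm} with $m_i=n$ and all other indices zero. They show that, for every $n$, the algebra $V$ has a nonzero vector of charge $n\alpha_i$ and weight $n^2+(\Delta_i-1)n$. Lemma \ref{energy} gives
\[
n^2+(\Delta_i-1)n\ \ge\ \tfrac12n^2(\alpha_i,\alpha_i)-C .
\]
Divide by $n^2$ and let $n\to\infty$ to obtain (b).

\subsection{The bound on the number of generators}
In \eqref{nahm} forget the charges and put $q=e^{-\varepsilon}$. Fix $u>0$ and keep only the term in which every $m_i$ equals $m=\lfloor u/\varepsilon\rfloor$. The function $-\log(1-e^{-s})$ is decreasing and integrable on $(0,u]$. Its Riemann sums therefore give
\[
-\varepsilon\log(q)_m\longrightarrow-\int_0^u\log(1-e^{-s})\,ds
\qquad(\varepsilon\to0^+).
\]
The linear part of the exponent contributes nothing in this limit. Hence
\begin{equation}\label{growth}
\frac{\pi^2}6\ce(V)\ \ge\ d\Big(-\frac{(d+1)u^2}2-\int_0^u\log(1-e^{-s})\,ds\Big).
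\end{equation}
Choose $u=-\log(1-y)$, so that $(d+1)u=-\log y$. The first term in the parentheses is then $-\frac12\log y\log(1-y)$. By Euler's reflection formula, the second is
\[
\frac{\pi^2}6-\operatorname{Li}_2(1-y)=\operatorname{Li}_2(y)+\log y\log(1-y).
\]
Their sum is $\mathcal L(y)$, which proves (c).

\subsection{One generator of positive charge}
Lift a homogeneous basis of $\m/\m^2$ to $R_V$. Let $x$ be its only member of positive charge, with charge $\alpha$ and weight $\Delta$. The quotient of $R_V$ by the other members is either $\C[x]$ or $\C[x]/(x^{N+1})$ with $N\ge1$. In the first case Lemma \ref{quot} would give vectors of charge $n\alpha$ and weight $n\Delta$ for all $n$, contrary to Lemma \ref{energy}. So the second case holds. Lemmas \ref{quot} and \ref{energy} and Proposition \ref{fat} then give
\begin{equation}\label{lower}
g_N(n)\ge\tfrac12n^2(\alpha,\alpha)-C\qquad(n\ge0).
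\end{equation}

A monomial in the chosen generators of charge $(N+1)\alpha$ contains $x$ at least $N+1$ times. If its weight is $(N+1)\Delta$, it equals $x^{N+1}$. Thus the ideal generated by the other members is zero in this bidegree, and $x^{N+1}=0$ already in $R_V$.

The algebra $\gr V$ is spanned by monomials in the generators and their derivatives. Such a monomial of charge $n\alpha$ has $n'\ge n$ factors that are derivatives of $x$. The product of those factors lies in the image of $J_\infty(\C[x]/(x^{N+1}))$. If the monomial is nonzero, its weight is therefore at least $g_N(n')\ge g_N(n)$.

Since $\alpha\in L^*$, there are infinitely many $n$ with $n\alpha\in L$. For these $n$, the vector $e^{n\alpha}\in V_L$ has weight $\frac12n^2(\alpha,\alpha)$, so $g_N(n)\le\frac12n^2(\alpha,\alpha)$. Together with \eqref{lower} this yields
\[
\frac{n^2}N+(\Delta-1)n=\tfrac12n^2(\alpha,\alpha)+O(1)
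\]
along an unbounded set of integers. Hence $N(\alpha,\alpha)=2$ and $\Delta=1$. This proves (d). \qed

\section{Lattices and extensions of affine vertex algebras}

\subsection{Lattice vertex operator algebras}

\begin{proof}[Proof of Theorem \ref{class}(a)]
Every element of $L$ is the charge of a nonzero vector of $V_L$, and so is a sum of charges of generators. If $V_L$ is classically free, Theorem \ref{main}(b) shows that these charges have squared length at most two. Since $L$ is even, the nonzero ones have squared length exactly two.
\end{proof}

The proof can be made explicit.

\begin{prop}
Suppose that $L$ is not a root lattice. Then there is $\alpha\in L$ with $(\alpha,\alpha)\ge4$ such that the class $x$ of $e^\alpha$ is a generator. For every such $\alpha$, the monomial $x_0x_2\in J_\infty(R_{V_L})$ is a nonzero element of $\ker\psi$.
\end{prop}

\begin{proof}
Since the charges of generators generate $L$, one of them, say $\alpha$, has $(\alpha,\alpha)=2\Delta\ge4$. The charge $\alpha$ subspace of $V_L$ is generated from $e^\alpha$ by negative Heisenberg modes. Its image in $\m/\m^2$ is therefore spanned by the class of $e^\alpha$.

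Map $R_{V_L}$ onto $\C[x]/(x^2)$ as in Section 4.1. In the arc algebra of this quotient, the only relation of polynomial degree two and weight $2\Delta+2$ is $2x_0x_2+x_1^2=0$. Hence $x_0x_2\neq0$. Its charge is $2\alpha$ and its weight is $2\Delta+2<4\Delta$. All nonzero vectors of charge $2\alpha$ in $V_L$ have weight at least $4\Delta$, so $\psi(x_0x_2)=0$.
\end{proof}

\subsection{Conformal extensions}
Let $\g$ be simple, with form $\langle\,,\rangle$ normalized so that long roots have squared length two. For a dominant integral weight $\lambda$ of level at most $k$, put
\[
h_\lambda=\frac{\langle\lambda,\lambda+2\rho\rangle}{2(k+h^\vee)} .
\]

\begin{lem}\label{casimir}
Let $\lambda\ne0$. The inequality $h_\lambda<\langle\lambda,\lambda\rangle/k$ holds in each of the following cases:
\begin{itemize}
\item[(i)] $\g$ is simply-laced and $k\le2$;
\item[(ii)] $k=1$;
\item[(iii)] $\lambda$ is the highest weight of a simple current of $L_k(\g)$.
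\end{itemize}
\end{lem}

\begin{proof}
We use the identities
\[
2\langle\lambda,\rho\rangle=\sum_{\beta>0}\langle\lambda,\beta\rangle,
\qquad
\sum_{\beta>0}\langle\lambda,\beta\rangle^2=h^\vee\langle\lambda,\lambda\rangle .
\]
If $r$ is the lacing number, then $r\langle\lambda,\beta\rangle\in\N$ for $\beta>0$. Thus $\langle\lambda,\beta\rangle\le r\langle\lambda,\beta\rangle^2$, and
\[
h_\lambda\le\frac{1+rh^\vee}{2(k+h^\vee)}\langle\lambda,\lambda\rangle .
\]
This proves (i), and it proves (ii) when $r\le2$. For $G_2$ at level one, the only nonzero $\lambda$ has $h_\lambda=2/5$ and $\langle\lambda,\lambda\rangle=2/3$.

By \cite{Fu}, the nontrivial simple currents have highest weights $k\omega_j$, where the $j$-th simple root has coefficient one in the highest root. The sole exception occurs for $E_8$ at level two, which is covered by (i). For such $j$ we have $\langle\omega_j,\beta\rangle\in\{0,1\}$ for all $\beta>0$, so $2\langle\omega_j,\rho\rangle=h^\vee\langle\omega_j,\omega_j\rangle$. It follows that $h_\lambda=\langle\lambda,\lambda\rangle/(2k)$ for $\lambda=k\omega_j$.
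\end{proof}

\begin{proof}[Proof of Theorem \ref{class}(b)]
Let $\h$ be the sum of $\C\otimes K$ and Cartan subalgebras of the $\g_i$. Mason's theorem, applied to $U$, gives a lattice subalgebra of $V$ whose lattice spans $\h$.

The $U$-module $V$ is completely reducible. Over the affinization of $\mathfrak a=(\C\otimes K)\oplus\bigoplus_i\g_i$ it is therefore a direct sum of modules
\[
M(1,\nu)\otimes L_{k_1}(\lambda_1)\otimes\dots\otimes L_{k_s}(\lambda_s),
\qquad \nu\in K^*,
\]
where $M(1,\nu)$ is a Fock module. The top space of such a summand is an irreducible $\mathfrak a$-module. Its conformal weight $\Delta$ and its highest charge $\alpha$ satisfy
\[
\Delta=\tfrac12(\nu,\nu)+\sum_ih_{\lambda_i},
\qquad
(\alpha,\alpha)=(\nu,\nu)+\sum_i\frac{\langle\lambda_i,\lambda_i\rangle}{k_i}.
\]
Under either hypothesis of the theorem, Lemma \ref{casimir} gives $\Delta<(\alpha,\alpha)$ whenever $\Delta>0$.

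A vector $a_{(-n)}v$ with $a\in\mathfrak a$ and $n\ge1$ maps to zero in $\m/\m^2$, unless $n=1$ and $v$ has weight zero. So for $\Delta\ge2$ the weight $\Delta$ part of $\m/\m^2$ is an $\mathfrak a$-module quotient of a sum of top spaces of weight $\Delta$. If it is nonzero, it contains a copy of one of them. The highest weight vector of that copy is a generator with $(\alpha,\alpha)>\Delta\ge2$, contrary to Theorem \ref{main}(b). Hence $\m/\m^2$ is concentrated in weight one.
\end{proof}

\begin{ex}
The simple current of $L_{4n}(\mathfrak{sl}_2)$ has weight $n$. For $n=1$ the resulting extension is $L_1(\mathfrak{sl}_3)$, which is classically free. For every $n\ge2$ the extension is not classically free.
\end{ex}

\section{Subregular $W$-algebras}

Part (d) of Theorem \ref{main} can apply when all charges of generators are short.

\begin{cor}
Let $n\ge4$ be even, and let $r\ge1$ with $\gcd(n+r,n-1)=1$. At the level $k=-n+\frac{n+r}{n-1}$, the simple subregular $W$-algebra $\mathcal W_k(\mathfrak{sl}_n,f_{\mathrm{sub}})$ is not classically free.
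\end{cor}

\begin{proof}
With the Dynkin grading, this algebra is strongly rational \cite{Ar2,AvE}. It is strongly generated by a Heisenberg field $J$, neutral fields of weights $2,\dots,n-1$, and two fields $G^\pm$ of weight $n/2$ and $J$-charge $\pm1$. The level of $J$ is $\frac{n-1}nk+n-2=\frac rn$; see \cite{FSe}. In particular $J$ is nonzero and spans the weight one space.

Mason's theorem gives a rank one lattice subalgebra. The positive charge part of $\m/\m^2$ is therefore nonzero, and it is spanned by the class of $G^+$. Its weight is $n/2>1$, so Theorem \ref{main}(d) applies.
\end{proof}

\section{Lattice orbifolds}

Part (c) of Theorem \ref{main} needs no weight one fields. For numerical purposes, put $u=v/d$ in \eqref{growth} and use $1-e^{-s}\le s$. A classically free $V$ with at least $d$ independent generators then satisfies
\begin{equation}\label{simple}
\frac{\pi^2}6\ce(V)\ \ge\ v\Big(1+\log\frac dv\Big)-\frac{d+1}{2d}\,v^2
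\qquad\text{for all }v>0 .
\end{equation}
Taking $v=\log d$ shows that $\log d\le(\pi+o(1))\sqrt{\ce(V)/3}$ as $d\to\infty$.

Let $V_L^+$ be the fixed subalgebra of a lift of $-1$ to an involution of $V_L$. If $L$ has rank $n$, then $\ce(V_L^+)\le\ce(V_L)=n$. A nonzero $\alpha\in L$ is \emph{Voronoi relevant} if $\pm\alpha$ are the only shortest vectors in $\alpha+2L$. There are at most $2^n-1$ such pairs, and this number is attained on a dense open set of positive definite forms.

\begin{cor}
If $L$ has rank $n\ge9$ and $2^n-1$ pairs of Voronoi relevant vectors, then $V_L^+$ is not classically free.
\end{cor}

\begin{proof}
Let $\alpha$ be Voronoi relevant. We first check that $e^\alpha$ is a generator of $V_L$. Suppose that a product $u_{(-1)}v$ or $u_{(-2)}v$ of nonzero homogeneous vectors has the weight and charge of $e^\alpha$, and let $\beta$ be the charge of $u$. Then
\[
(\beta,\beta)+(\alpha-\beta,\alpha-\beta)\le(\alpha,\alpha),
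\]
so $\alpha-2\beta$ is no longer than $\alpha$. This forces $\beta\in\{0,\alpha\}$. Comparing weights again, the product is a $(-1)$-product and one factor is a multiple of $\mathbf 1$. Hence $e^\alpha$ survives in $\m/\m^2$.

The inclusion $V_L^+\subset V_L$ induces a map between their spaces $\m/\m^2$. The symmetrizations of the vectors $e^\alpha$, one for each relevant pair, have independent images. So $V_L^+$ has at least $d=2^n-1$ independent generators.

If $V_L^+$ were classically free, then \eqref{simple} with $v=n/2$ would give
\[
\frac{\pi^2}3\ \ge\ 1+\log\frac{2(2^n-1)}n-\frac{512}{511}\cdot\frac n4 .
\]
For $n=9$ the right-hand side exceeds $3.47$, while $\pi^2/3<3.29$. From $n$ to $n+1$ it increases by at least $\log\frac95-\frac{128}{511}>0$. This is a contradiction for every $n\ge9$.
\end{proof}

\begin{ex}
Let $\Lambda$ be the Leech lattice. The algebra $V_\Lambda^+$ is not holomorphic and has no vectors of weight one. Its weight two space, of dimension $300+98280=98580$, therefore injects into $\m/\m^2$. With $d=98580$ and $v=9$, the right-hand side of \eqref{simple} exceeds $52$. The left-hand side is at most $4\pi^2<40$. Hence $V_\Lambda^+$ is not classically free.
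\end{ex}

\begin{thebibliography}{DLM}

\bibitem[Ar]{Ar} T. Arakawa, \emph{A remark on the $C_2$-cofiniteness condition on vertex algebras}, Math. Z. 270 (2012).

\bibitem[Ar2]{Ar2} T. Arakawa, \emph{Associated varieties of modules over Kac--Moody algebras and $C_2$-cofiniteness of $W$-algebras}, Int. Math. Res. Not. (2015).

\bibitem[AvE]{AvE} T. Arakawa and J. van Ekeren, \emph{Rationality and fusion rules of exceptional $W$-algebras}, J. Eur. Math. Soc. 25 (2023).

\bibitem[BMS]{BMS} C. Bruschek, H. Mourtada and J. Schepers, \emph{Arc spaces and the Rogers--Ramanujan identities}, Ramanujan J. 30 (2013).

\bibitem[DLM]{DLM} C. Dong, H.-S. Li and G. Mason, \emph{Regularity of rational vertex operator algebras}, Adv. Math. 132 (1997).

\bibitem[EH]{EH} J. van Ekeren and R. Heluani, \emph{Chiral homology of elliptic curves and the Zhu algebra}, Comm. Math. Phys. 386 (2021).

\bibitem[FSe]{FSe} B. Feigin and A. Semikhatov, \emph{$W_n^{(2)}$ algebras}, Nuclear Phys. B 698 (2004).

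\bibitem[FS]{FS} B. Feigin and A. Stoyanovsky, \emph{Quasi-particles models for the representations of Lie algebras and geometry of flag manifold}, arXiv:hep-th/9308079.

\bibitem[Fu]{Fu} J. Fuchs, \emph{Simple WZW currents}, Comm. Math. Phys. 136 (1991).

\bibitem[Ka]{Ka} S. Kanade, \emph{Classical freeness of $\widehat{\mathfrak{sl}}_n$ at level $1$ via combinatorics}, arXiv:2606.19234.

\bibitem[Li]{Li} Haisheng Li, \emph{Abelianizing vertex algebras}, Comm. Math. Phys. 259 (2005).

\bibitem[HLi]{HLi} Hao Li, \emph{Some remarks on associated varieties of vertex operator superalgebras}, Eur. J. Math. 7 (2021).

\bibitem[LM]{LM} Hao Li and A. Milas, \emph{Jet schemes, quantum dilogarithm and Feigin--Stoyanovsky's principal subspaces}, arXiv:2010.02143.

\bibitem[LS]{LS} A. Linshaw and B. Song, \emph{Cosets of free field algebras via arc spaces}, Int. Math. Res. Not. (2024).

\bibitem[Ma]{Ma} G. Mason, \emph{Lattice subalgebras of strongly regular vertex operator algebras}, in: Conformal Field Theory, Automorphic Forms and Related Topics, Springer, 2014.

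\bibitem[Mi]{Mi} A. Milas, \emph{Nahm sums and principal subspaces}, arXiv:2612.22160.

\bibitem[SZ]{SZ} B. Song and X. Zeng, \emph{Zhu's algebra and the $C_2$-algebra of a classically free vertex operator algebra}, arXiv:2606.14407.

\end{thebibliography}

\end{document}
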